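\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Dixmier-Moeglin equivalence beyond dimension four]{The Dixmier-Moeglin equivalence for Ore extensions beyond Gelfand-Kirillov dimension four}
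\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{primitive ideals, Dixmier-Moeglin equivalence, Ore extensions, dynamical degree}

\begin{abstract}
Let $T=R[x;\sigma,\delta]$, where $R$ is a finitely generated commutative domain over a field of characteristic zero and $\sigma\ne\id$. We prove that $T$ satisfies the Dixmier-Moeglin equivalence if its Gelfand-Kirillov dimension is less than six, or if that dimension is finite and $\dim R\le3$. This settles the three-dimensional case of a conjecture of Bell, Rogalski and Sierra on skew polynomial rings. Below Gelfand-Kirillov dimension four (five in positive characteristic) we prove the equivalence over every field and for every finitely generated commutative $R$. The main tool is a theorem valid in all dimensions: in characteristic zero, an automorphism of an affine variety with dynamical degree one preserves a fibration along whose fibres it has bounded degree.
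\end{abstract}

\maketitle

\section{Introduction}

The annihilators of the simple modules of a noetherian $k$-algebra $T$, its primitive ideals, are usually far easier to describe than the modules themselves. They are prime, and one would like a test that singles them out in $\Spec(T)$. For enveloping algebras of finite-dimensional complex Lie algebras, Dixmier and Moeglin \cite{Dix,Moe} found two such tests. A prime $P$ is \emph{locally closed} if it differs from the intersection of the primes properly containing it. It is \emph{rational} if the centre of the Goldie quotient ring $\Frac(T/P)$ is algebraic over $k$. One says that $T$ satisfies the \emph{Dixmier-Moeglin equivalence} if its primitive, locally closed and rational primes are the same.

In this paper $R$ is an \emph{affine} (finitely generated commutative) $k$-algebra, $\sigma$ is a $k$-algebra automorphism of $R$, and $\delta$ is a $k$-linear $\sigma$-derivation. We study the Ore extension $T=R[x;\sigma,\delta]$, in which $xr=\sigma(r)x+\delta(r)$. Two of the three implications always hold.

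\begin{fact}[{\cite[Theorem 2]{Irv}, \cite[II.7.15]{BG}}]\label{fact:null}
The ring $T$ is noetherian and satisfies the Nullstellensatz. Hence its locally closed primes are primitive and its primitive ideals are rational.
\end{fact}

The remaining implication can fail in two known ways. Lorenz's example \cite{Lor} comes from an automorphism and has exponential growth. The examples of Bell, Launois, Le\'on S\'anchez and Moosa \cite{BLLM} have $\sigma=\id$, and occur in every integer Gelfand-Kirillov dimension from four on.

In the positive direction, Bell, Rogalski and Sierra \cite[Theorem 1.1]{BRS} proved the equivalence for $R[x;\sigma]$ when $\dim R\le 2$ and the Gelfand-Kirillov dimension is finite, over uncountable algebraically closed fields of characteristic zero. They conjectured that the bound on $\dim R$ is unnecessary. A \emph{frame} is a finite-dimensional generating subspace containing $1$. Bell, Wu and Wu \cite{BWW} treated $R[x;\sigma]$ and $R[x;\delta]$ when $\sigma$ or $\delta$ preserves a frame, and left the mixed case open. Related geometric results are due to Bell and Ghioca \cite{BGh} for semiabelian varieties and to Kamensky and Moosa \cite{KM} for isotrivial systems. For general $\sigma$ and $\delta$, Bell, Burkhardt and Priebe \cite{BBP} proved the equivalence when $k$ has characteristic zero, $R$ is a domain and $\GK T<4$.

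We show that the failure in dimension four is confined to rings of differential operators.

\begin{theorem}\label{thm:main}
Let $k$ have characteristic zero. Assume either that $R$ is a domain and $\sigma\neq\id$, or that $\delta=0$. Then $T=R[x;\sigma,\delta]$ satisfies the Dixmier-Moeglin equivalence in each of the following cases:
\begin{enumerate}
\item[(a)] $\GK T<6$;
\item[(b)] $\dim R\le3$ and $T$ has subexponential growth (for instance, $\GK T<\infty$);
\item[(c)] $\sigma$ preserves a frame of $R$.
\end{enumerate}
\end{theorem}

Part (b) contains the conjecture of \cite{BRS} for $R[x;\sigma]$ in dimension three. In part (c) nothing is assumed about $\delta$ or $\dim R$. We also remove from the theorem of \cite{BBP} its hypotheses on $k$ and on $R$.

\begin{theorem}\label{thm:any}
Let $k$ be any field and $R$ any affine $k$-algebra. If $\GK T<4$, or if $k$ has positive characteristic and $\GK T<5$, then $T$ satisfies the Dixmier-Moeglin equivalence.
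\end{theorem}

The bound four is sharp by \cite{BLLM}. We do not know whether five and six can be raised, and we do not prove the conjecture of \cite{BRS} in full when $\dim R\ge4$. Remark \ref{rem:limit} says what is missing.

Theorem \ref{thm:main} rests on a structure theorem for automorphisms. Let $R$ be a domain with frame $V$, and let $d_n$ be the least positive integer with $\sigma^n(V)\subseteq V^{d_n}$. This sequence is submultiplicative, and $\lambda(\sigma)=\lim d_n^{1/n}$ is the first dynamical degree of $\sigma$.

\begin{theorem}\label{thm:structure}
Let $R$ be an affine domain of positive dimension over a field $k$ of characteristic zero, and suppose $\lambda(\sigma)=1$. Let $K$ be maximal among the $\sigma$-stable subfields of $\Frac(R)$ that contain $k$ and over which $\Frac(R)$ is transcendental. Then the $K$-algebra $KR$ has a $\sigma$-stable frame.
\end{theorem}

Thus either $\sigma$ has bounded degree, or it preserves a nontrivial rational fibration and has bounded degree along the fibres. Urech \cite[Question 4]{Ure} asked whether birational maps of polynomial growth preserve a fibration. Theorem \ref{thm:structure} gives a positive answer for automorphisms of affine varieties whose iterates have unbounded degree. (Hu \cite{Hu} has recently shown that dynamical degree one implies polynomial growth; we do not use this.)

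The proof applies the pigeonhole principle to a chain of spaces of bicanonical forms that $\sigma$ shifts by at most one step. Two of its ingredients come from the theory of local positivity. One is the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}, which Hwang and Keum \cite{HK} used to produce fibrations from small Seshadri constants. The other is the separation of jets by Nadel vanishing.

Theorem \ref{thm:structure} is proved in \S\ref{sec:structure} and applied to periodic prime ideals of $R$ in \S\ref{sec:periodic}. In \S\ref{sec:derivation} we study the primes of $T$ on which $\sigma$ acts trivially up to nilpotents, and in \S\ref{sec:proof} we prove Theorems \ref{thm:main} and \ref{thm:any}. Maps induced by $\sigma$ and $\delta$ on factor rings and localizations keep the same names, and ``$\sigma$-stable'' means mapped onto itself by $\sigma$.

\section{Automorphisms of dynamical degree one}\label{sec:structure}

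In this section $K$ is a field of characteristic zero, and $L$ is a finitely generated extension of transcendence degree $d\ge1$ in which $K$ is algebraically closed. We let $\sigma$ be an automorphism of $L$ with $\sigma(K)=K$. It acts semilinearly on the one-dimensional $L$-vector space
\[
\omega=\bigl(\textstyle\bigwedge^d\Omega_{L/K}\bigr)^{\otimes2}.
\]
The letter $W$ denotes a nonzero finite-dimensional $K$-subspace of $\omega$. We call $W$ \emph{big} if $L$ is algebraic over the field generated by the ratios of its nonzero elements.

Fix an algebraically closed field $\UU$ of infinite transcendence degree over $K$. A \emph{point} is a $K$-embedding $a\colon L\to\UU$, that is, a $\UU$-point of a model of $L$ that is generic over $K$. Any two points are conjugate under $\mathrm{Aut}(\UU/K)$. We write $[a]$ for the algebraic closure of $a(L)$, and $\dim(b/a)$ for the transcendence degree of $[a][b]$ over $[a]$.

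A point $a$ determines a maximal ideal of $\UU\otimes_KL$ whose local ring is regular of dimension $d$. It therefore gives an order of vanishing $\ord_a$ on $\UU\otimes_KL$ and on $\UU\otimes_K\omega$. For $N\ge1$ put
\[
W(a,N)=\{w\in\UU\otimes_KW:\ord_aw\ge N\}.
\]
This space has a basis in $a(L)\otimes_KW$, and its codimension is at most $\binom{N+d-1}{d}$.

\begin{definition}
A \emph{$(W,N)$-pair} is a pair of points $(a,b)$ with $W(a,N)\subseteq W(b,1)$. We let $m(W,N)$ be the largest value of $\dim(b/a)$ on such pairs, and call a pair attaining it \emph{extremal}.
\end{definition}

A $(W,N)$-pair is also a $(W',N')$-pair whenever $W'\subseteq W$ and $N'\ge N$. The first lemma is a form of the differentiation argument of \cite{EKL}.

\begin{lemma}\label{lem:trans}
If $(a,b)$ and $(b,c)$ are $(W,N)$-pairs, then $(a,c)$ is a $(W,2N)$-pair.
\end{lemma}

\begin{proof}
Identify $\omega$ with $L$ by choosing a basis. Let $t_1,\dots,t_d$ be a transcendence basis of $L/K$, and choose $K$-derivations $\partial_i$ of $\UU$ with $\partial_i(b(t_j))$ equal to $1$ for $i=j$ and $0$ otherwise. Let them act on the first factor of $\UU\otimes_KL$. They preserve $\UU\otimes_K W$ and lower the order at any point by at most one.

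The elements $z_j=1\otimes t_j-b(t_j)\otimes1$ are local parameters at $b$, and $\partial_i$ acts on leading forms at $b$ as $-\partial/\partial z_i$. Suppose $w\in W(a,2N)$ has $\ord_bw=r<N$. Since the characteristic is zero, some $\partial_{i_1}\cdots\partial_{i_r}w$ does not vanish at $b$. But this element lies in $W(a,N)$, a contradiction. Hence $W(a,2N)\subseteq W(b,N)\subseteq W(c,1)$.
\end{proof}

\begin{lemma}\label{lem:field}
Suppose $m(W,N)=m(W,2N)=m$. Then the field $F=\{f\in L:b(f)\in[a]\}$ is the same for all extremal $(W,N)$-pairs $(a,b)$, and it has transcendence degree $d-m$ over $K$.
\end{lemma}

\begin{proof}
Fix $b$. By conjugation there exist extremal pairs $(a,b)$ and $(b,c)$; take any two. In a fixed affine model of $L$, consider the Zariski locus of $c$ over $[b]$, and let $C\subseteq[b]$ be its smallest field of definition containing $K$. Moving $c$ by an automorphism over $[b]$, which does not change $C$, we may assume that $c$ is independent from $a$ over $[b]$.

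The locus of $c$ over $[a][b]$ now has dimension $m$. By Lemma \ref{lem:trans}, its locus over $[a]$ has dimension at most $m(W,2N)=m$. So its loci over $[a]$ and over $[b]$ coincide, and $C\subseteq[a]\cap[b]$. As $c$ is generic over $K$, the field $C$ has transcendence degree at least $d-m$. On the other hand, $\dim(b/a)=m$ forces $[a]\cap[b]$ to have transcendence degree at most $d-m$.

Thus $[a]\cap[b]$ is the algebraic closure of $C$, and has transcendence degree $d-m$. Since $C$ was defined without reference to $a$, the field $[a]\cap[b]$ depends only on $b$. It is therefore stable under $\mathrm{Aut}(\UU/b(L))$, and so is algebraic over its intersection with $b(L)$, which is $b(F)$. Finally, $F$ does not depend on $b$ because all points are conjugate.
\end{proof}

\begin{lemma}\label{lem:bound}
Suppose no $\sigma$-stable field between $K$ and $L$ has transcendence degree over $K$ strictly between $0$ and $d$. Let $W_0\subseteq\dots\subseteq W_{d-1}$ satisfy $\sigma(W_i)\subseteq W_{i+1}$ for $i<d-1$. If $m(W_{d-1},N)>0$, then
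\[
\dim_K W_0\le\binom{2^{d-1}N+d-1}{d}.
\]
\end{lemma}

\begin{proof}
The $d$ integers $m_i=m(W_{d-1-i},2^iN)$, for $0\le i<d$, are positive and nondecreasing. Suppose $m_{d-1}<d$. Then $m_i=m_{i+1}=m$ for some $i$, with $0<m<d$. Put $W'=W_{d-1-i}$, $W=W_{d-2-i}$ and $N'=2^iN$. From
\[
m=m(W',N')\le m(W,N')\le m(W,2N')=m
\]
we see that Lemma \ref{lem:field} applies to $(W,N')$. Let $F$ be the resulting field.

Take an extremal $(W',N')$-pair $(a,b)$. It is an extremal $(W,N')$-pair, and it is also a $(\sigma(W),N')$-pair. Extend $\sigma|_K$ to an automorphism $\tilde\sigma$ of $\UU$, and put $a^\sigma=\tilde\sigma^{-1}a\sigma$. The map $\tilde\sigma\otimes\sigma$ carries $W(a^\sigma,j)$ onto $\sigma(W)(a,j)$ for each $j$, and likewise for $b$. So $(a^\sigma,b^\sigma)$ is another extremal $(W,N')$-pair. Computing $F$ from both pairs gives $F=\sigma^{-1}(F)$, contrary to hypothesis.

Hence $m_{d-1}=d$, and there is a $(W_0,2^{d-1}N)$-pair $(a,b)$ with $a(L)$ and $b(L)$ algebraically independent over $K$. These fields are then linearly disjoint, because $L/K$ is regular. So no nonzero element of $a(L)\otimes_KW_0$ vanishes at $b$. Therefore $W_0(a,2^{d-1}N)=0$, which gives the bound.
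\end{proof}

By a \emph{divisorial valuation} we mean the order of vanishing $v$ along a prime divisor on a smooth projective $K$-model of $L$. It is defined on $L$ and on $\omega$, and $\sigma$ permutes these valuations. We write $v(W)$ for the least value of $v$ on $W$.

\begin{lemma}\label{lem:half}
If $m(W,4d+4)=0$, then there is a big subspace $W'\subseteq\omega$ such that $v(W')\ge\lfloor v(W)/2\rfloor$ for every divisorial valuation $v$.
\end{lemma}

\begin{proof}
Choose a smooth projective model $Y$ on which $Z=\sum_\Gamma v_\Gamma(W)\Gamma$ has simple normal crossing support and $W$ generates the line bundle $H=2K_Y-Z$. Put
\[
W'=H^0\bigl(Y,2K_Y-\lfloor Z/2\rfloor\bigr)\subseteq\omega .
\]
On a higher model $\mu\colon Y'\to Y$, the divisor $Z$ is replaced by $\mu^*Z+2K_{Y'/Y}$, and the elements of $W'$ vanish along $\mu^*\lfloor Z/2\rfloor+2K_{Y'/Y}$. The required inequalities thus follow from $K_{Y'/Y}\ge\lfloor\mu^*\{Z/2\}\rfloor$. This holds because the fractional part $\{Z/2\}$ has simple normal crossing support and coefficients less than one \cite[Lemma 9.2.19]{Laz}.

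To see that $W'$ is big, extend scalars to $\UU$ and fix a point $a$. It does not lie on $Z$. It is isolated in the base locus of $W(a,4d+4)$, since the generic point $b$ over $[a]$ of a positive-dimensional component through $a$ would give a pair with $\dim(b/a)>0$. In particular, the morphism defined by $W$ is generically finite, so $H$ is nef and big.

Let $D\in|H|$ be a general member of $W(a,4d+4)$, and put $\Delta=\{Z/2\}+D/4$. By Bertini's theorem, the multiplier ideal $\mathcal J(\Delta)$ is trivial on a punctured neighbourhood of $a$. Since $\operatorname{mult}_a\Delta\ge d+1$, we have $\mathcal J(\Delta)\subseteq\mm_a^2$ by \cite[Proposition 9.3.2]{Laz}. The class of $K_Y-\lfloor Z/2\rfloor-\Delta$ is $H/4$, which is nef and big. Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz} therefore gives
\[
H^1\bigl(Y_\UU,\mathcal O(2K_Y-\lfloor Z/2\rfloor)\otimes\mathcal J(\Delta)\bigr)=0 .
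\]
So $\UU\otimes_K W'$ generates the first-order jets at $a$, and $W'$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Put $L=\Frac(R)$, and let $d$ be its transcendence degree over $K$. By maximality, $K$ is algebraically closed in $L$ and the hypothesis of Lemma \ref{lem:bound} holds. Set $N=4d+4$ and $B=\binom{2^{d-1}N+d-1}{d}$, and choose $\rho>1$ with $\rho^{B+d}<2$.

Let $V$ be a frame of $R$. Call a divisorial valuation of $L/K$ \emph{interior} if it is nonnegative on $R$. The set of these is preserved by $\sigma$, and on a given model all but finitely many prime divisors are interior. For any other divisorial valuation $v$ put
\[
\phi(v)=\sup\{-\rho^{-n}v(\sigma^n(f)): 0\ne f\in V,\ n\ge0\}.
\]
This is positive, and it is finite because $\lambda(\sigma)<\rho$. Clearly $\phi(v\circ\sigma)\le\rho\,\phi(v)$. For $t>0$, let $E(t)$ consist of the $\eta\in\omega$ such that
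\[
v(\eta)\ge0\ \text{ for all interior } v,\qquad v(\eta)+2\ge-t\phi(v)\ \text{ for all other } v .
\]
These $K$-spaces increase with $t$. They are finite-dimensional, as one sees on any one model, and
\begin{equation}\label{eq:shift}
\sigma(E(t))\subseteq E(\rho t).
\end{equation}
Let $f_1,\dots,f_d\in V$ be algebraically independent over $K$. The form $\bigwedge_i df_i/f_i$ has at most simple poles, so $V\cdot(df_1\wedge\dots\wedge df_d)^{\otimes2}\subseteq E(2d+1)$. Hence
\[
t_0=\inf\{t>0:E(t)\text{ is big}\}
\]
is finite.

We claim that some big $E(t)$ is $\sigma$-stable. If $t_0=0$, this follows from \eqref{eq:shift}, since $E(t)$ is constant for small $t$. Otherwise choose $t>t_0$ with $t\rho^{B+d}<2t_0$, and put $W_j=E(t\rho^j)$ for $0\le j\le B+d$.

If $m(W_{B+d},N)=0$, apply Lemma \ref{lem:half}. Since $\lfloor n/2\rfloor+2>(n+2)/2$ for every integer $n$, it gives a big subspace of $E(t\rho^{B+d}/2)$, contradicting the definition of $t_0$. So $m(W_{B+d},N)>0$, and Lemma \ref{lem:bound}, applied to $W_{B+1},\dots,W_{B+d}$, gives $\dim W_{B+1}\le B$. Thus $W_j=W_{j+1}$ for some $j\le B$. By \eqref{eq:shift} and a count of dimensions, $W_j$ is $\sigma$-stable. This proves the claim.

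Let $W$ be big and $\sigma$-stable, and let $0\ne f\in V$. For some $e$ there is a nontrivial relation $\sum_ic_if^i=0$ with $c_i\in W^e\subseteq\omega^{\otimes e}$. Applying $\sigma^n$ gives a relation for $\sigma^n(f)$ with coefficients in the same space $W^e$. A divisorial valuation $v$ takes only finitely many values on $W^e\setminus\{0\}$, and two nonzero terms of the relation must have the same value. So $v(\sigma^n(f))$ is bounded independently of $n$.

On a fixed projective model, the functions $\sigma^n(f)$ therefore have poles of bounded order along finitely many divisors, and no other poles. Hence $\sum_{n\ge0}K\sigma^n(V)$ is finite-dimensional over $K$. It is the required frame.
\end{proof}

\section{Periodic prime ideals}\label{sec:periodic}

From now until Lemma \ref{lem:descent}, the field $k$ is algebraically closed, of any characteristic. Let $L$ be a finitely generated extension of $k$ with a $k$-automorphism $\sigma$. If the fixed field $L^\sigma$ is $k$, then the same holds for all nonzero powers of $\sigma$, since their fixed fields are algebraic over $L^\sigma$.

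\begin{definition}
We say that $\sigma$ is \emph{sparse} on $L$ if there is an affine $k$-domain $A$ with fraction field $L$ such that $\sigma^n(A_\pp)\ne A_\pp$ for all nonzero primes $\pp$ and all $n\ge1$.

We say that $\sigma$ has a \emph{translation factor} if some power of $\sigma$ acts on a subfield $k(G)\subseteq L$ as translation by an element of infinite order, where $G$ is $\mathbb G_a$, $\mathbb G_m$ or an abelian variety.
\end{definition}

Any two affine models of $L$ share an open subset. So if $\sigma$ is sparse and $R$ is a $\sigma$-stable affine model, then some nonzero element of $R$ lies in every nonzero $\sigma$-periodic prime.

The next lemma is a close relative of the result of \cite{KM} on isotrivial systems. The one after it follows the pattern of the argument for compound isotrivial $D$-varieties in \cite{BSM}.

\begin{lemma}\label{lem:linear}
Suppose $L^\sigma=k$. Let $K\supseteq k$ be a $\sigma$-stable subfield, and let $A$ be a $K$-subalgebra with fraction field $L$ that has a $\sigma$-stable frame over $K$. Then some nonzero $f\in A$ lies in every nonzero $\sigma$-periodic prime of $A$.
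\end{lemma}

\begin{proof}
Let $A_0\subseteq A$ be an affine $k$-algebra with fraction field $L$. Consider the homomorphism of $A$-algebras
\[
\Theta\colon A_0\otimes_kA\to A^{\mathbb N},\qquad a\otimes b\mapsto(\sigma^n(a)b)_{n\ge0}.
\]
It is injective. Otherwise, take a shortest relation $\sum_i\sigma^n(a_i)b_i=0$, valid for all $n\ge0$, with the $a_i$ independent over $k$, the $b_i$ in $L$, and $b_1=1$. The elements $\sigma^{-1}(b_i)$ satisfy the same relation, so minimality gives $b_i\in L^\sigma=k$. This is absurd for $n=0$.

For any $K$-vector space $M$, the map $K^{\mathbb N}\otimes_KM\to M^{\mathbb N}$ is injective. The orbit of each element of $A$ spans a finite-dimensional $K$-space. Hence $\Theta$ takes values in $S\otimes_KA$ for some finitely generated $K$-subalgebra $S$ of $K^{\mathbb N}$. By generic freeness, $S\otimes_KA$ becomes faithfully flat over the domain $A_0\otimes_kA$ after inverting some $g\ne0$. Write $g=\sum a_i\otimes f_i$ with the $a_i$ independent over $k$ and $f=f_1\ne0$.

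Let $\pp$ be a prime of $A$ not containing $f$. Then $g$ is nonzero in the domain $A_0\otimes_kA/\pp$, so the maps
\[
A_0\otimes_kA/\pp\to S\otimes_KA/\pp\to(A/\pp)^{\mathbb N}
\]
are injective. Thus $A_0$ meets $\bigcap_{n\ge0}\sigma^{-n}(\pp)$ trivially. Every nonzero ideal of $A$ meets $A_0$ nontrivially, so this intersection is zero. If $\pp$ is periodic, it follows that $\pp=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose $L^\sigma=k$, and let $K\supseteq k$ be a $\sigma$-stable subfield on which $\sigma$ is sparse. Then $\sigma$ is sparse on $L$ in either of the following cases:
\begin{enumerate}
\item[(a)] $L=K(W)$ for a finite-dimensional $\sigma$-stable $K$-subspace $W$;
\item[(b)] $L$ has transcendence degree one over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find an affine $K$-domain $A$ with fraction field $L$ that has no $\sigma$-periodic local ring other than $L$. In case (a), take $K[W][1/f]$ with $f$ as in Lemma \ref{lem:linear}. In case (b), $\sigma$ permutes the closed points of the normal projective curve over $K$ with function field $L$. If none is periodic, any affine open subset will do. Otherwise a finite orbit is an invariant ample divisor, and the Riemann-Roch space of a large multiple puts us in case (a).

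Let $B$ be a model of $K$ witnessing sparseness, and write $A=KA'$ with $A'$ finitely generated over $B$. After inverting an element of $B$, we may assume that $A'$ is flat over $B$. Suppose $A'_\pp$ is periodic. By faithful flatness $A'_\pp\cap K=B_{\pp\cap B}$, so this ring is periodic too, and $\pp\cap B=0$. Then $A'_\pp$ is a local ring of $A$, and so $\pp=0$.
\end{proof}

We need the classification of surface maps due to Gizatullin, Cantat, and Diller and Favre. See \cite[Theorem 0.2]{DF}, and \cite[\S4]{BC} for arbitrary characteristic.

\begin{fact}\label{fact:surface}
A birational self-map of a projective surface over $k$ with dynamical degree one either preserves a fibration over a curve, or has an iterate lying in $\mathrm{Aut}^0(Y)$ for some projective model $Y$.
\end{fact}

\begin{proposition}\label{prop:geom}
Let $R$ be an affine domain of positive dimension with fraction field $L$, and let $\sigma$ be an automorphism of $R$ with $L^\sigma=k$. Assume one of the following:
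\begin{enumerate}
\item[(a)] $\sigma$ preserves a frame;
\item[(b)] $\dim R\le2$ and $\lambda(\sigma)=1$;
\item[(c)] $\dim R=3$, $\lambda(\sigma)=1$, and $k$ has characteristic zero.
\end{enumerate}
Then $\sigma$ is sparse on $L$ and has a translation factor.
\end{proposition}

\begin{proof}
Let $F\neq k$ be a $\sigma$-stable subfield of $L$ containing $k$. Suppose first that a power of $\sigma$ belongs to an algebraic group acting on a model of $F$. Then a further power generates a dense subgroup of a connected commutative algebraic group. There are no nonconstant invariants, so by Rosenlicht's theorem this group has an open orbit.

Thus $F=k(G)$ for a connected commutative group $G\ne0$, and a power of $\sigma$ is translation by an element generating a dense subgroup. A periodic subvariety of $G$ is stable under all translations, so $\sigma$ is sparse on $F$. Also $G$ has a quotient that is $\mathbb G_a$, $\mathbb G_m$ or a nonzero abelian variety, and this gives a translation factor. This proves case (a). It also covers every $F$ of transcendence degree one, since the automorphism group of a smooth projective curve is algebraic.

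Next suppose that $F$ has transcendence degree two and that $\sigma$ has dynamical degree one on $F$. By Fact \ref{fact:surface}, either the previous argument applies to $F$, or it applies to a $\sigma$-stable subfield of transcendence degree one and we can use Lemma \ref{lem:lift}(b). Both conclusions again hold for $F$. This proves case (b).

In case (c), take $K$ as in Theorem \ref{thm:structure}. If $K=k$ we are in case (a). Otherwise $K$ has transcendence degree one or two. The first dynamical degree does not increase on passing to a quotient \cite{DN}, so both conclusions hold for $K$. They pass to $L$ by Lemma \ref{lem:lift}(a).
\end{proof}

\begin{remark}
In case (c), all closed points in a dense open subset of $\Spec(R)$ have Zariski dense orbit. Matsuzawa and Xie \cite{MX} proved the Zariski dense orbit conjecture over $\overline{\mathbb Q}$ for birational maps of threefolds with dynamical degree greater than one. So that conjecture holds for all automorphisms of affine threefolds over $\overline{\mathbb Q}$.
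\end{remark}

The last lemma of this section turns the growth of $T$ into the hypotheses of Proposition \ref{prop:geom}. Part (b) is due to Zhang \cite{Zha}; we include a short proof.

\begin{lemma}\label{lem:growth}
Let $T=R[x;\sigma,\delta]$ with $R$ affine. Let $\qq$ be a prime of $R$ that is stable under $\tau=\sigma^u$, where $u\ge1$. Put $A=R/\qq$ and $d=\dim A$.
\begin{enumerate}
\item[(a)] If $T$ has subexponential growth, then $\lambda(\tau)=1$ on $A$.
\item[(b)] If $\GK T<d+2$, then $\tau$ preserves a frame of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $d\ge1$. Let $V$ be a frame of $R$, and use the same letter for its image in $A$. Put $U=V+kx$. The coefficients of $x^j$ in the elements of $U^N$ of degree at most $j$ form a subspace of $R$, and the dimensions of these subspaces add up to $\dim U^N$. The $j$th subspace contains $\sigma^{i_1}(V)\cdots\sigma^{i_m}(V)$ whenever $0\le i_1\le\dots\le i_m\le j$ and $m+j\le N$.

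(a) It follows that $\dim V\tau(V)\cdots\tau^N(V)$ is subexponential in $N$. Let $S=\bigoplus_jV^jt^j\subseteq A[t]$, and let $v_1,\dots,v_s$ be the valuations of the divisors at infinity on the normalization of $\operatorname{Proj}S$. Let $e_n$ be the largest pole order of an element of $\tau^n(V)$ along any $v_i$.

For $f\in\tau^n(V)$, the element $ft^{e_n}$ is integral over $S$. The elements of $A[t]$ integral over $S$ form a finite $S$-module, so they lie in $t^{-c}S$ for some $c$. Hence $d_n\le e_n+c$. Also $e_{n+1}\le d_1e_n$.

Suppose $\lambda(\tau)>1$, so that $d_1\ge2$ and $e_n$ grows exponentially. Put $b=2d_1$. Whenever $e_0<b^j\le e_N$, the interval $[b^j,d_1b^j)$ contains some $e_n$ with $n\le N$. Numbers in different such intervals differ by a factor greater than two. So there is $\gamma>0$ such that, for large $N$, we can choose one $v_i$ and at least $\gamma N$ elements, from distinct spaces $\tau^n(V)$ with $n\le N$, whose pole orders along $v_i$ successively more than double. The products of subsets of these elements have distinct valuations. Thus $\dim V\tau(V)\cdots\tau^N(V)\ge2^{\gamma N}$, a contradiction.

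(b) If $\tau$ preserves no frame, then $W_n=V+\dots+\tau^n(V)$ has dimension greater than $n$. Expand in local parameters, chosen from $V$, at a smooth closed point. Let $\Sigma\subseteq\mathbb Z^d$ be the set of lexicographically least exponents of the nonzero elements of $W_n$. Then $|\Sigma|>n$, and $\Sigma$ affinely spans $\mathbb R^d$.

A triangulation of the convex hull of $\Sigma$ with vertex set $\Sigma$ has more than $n-d$ simplices of dimension $d$. Each gives $\binom{n-1}{d}$ sums of $n$ vertices in which every vertex occurs, and all these sums are distinct. Therefore $\dim W_n^n\ge(n-d)\binom{n-1}{d}$. Taking $un\le j\le2un$ in the first paragraph gives
\[
\dim U^{(2u+1)n}\ge n(n-d)\binom{n-1}{d},
\]
so $\GK T\ge d+2$.
\end{proof}

\section{Prime ideals of derivation type}\label{sec:derivation}

Let $T=R[x;\sigma,\delta]$ with $R$ affine. Call an ideal $I$ of $R$ \emph{admissible} if $I=P\cap R$ for a prime $P$ of $T$ with $T/P$ noncommutative.

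\begin{fact}[{Goodearl \cite[Theorem 3.1 and Proposition 3.3]{Goo}}]\label{fact:good}
If $I$ is admissible, then $\sigma(I)=I$, $\delta(I)\subseteq I$, and $IT$ is a prime ideal of $T$. Moreover, either $I$ is the intersection of a finite $\sigma$-orbit of primes, or $I$ is primary and $(\sigma-1)R\subseteq\sqrt I$.
\end{fact}

We say that $I$ is of \emph{derivation type} if the second alternative holds, and of \emph{automorphism type} otherwise. In both cases the total quotient ring $Q$ of $R/I$ is artinian, and $Q[x;\sigma,\delta]$ is an Ore localization of $T/IT$.

The elements of $Q$ fixed by $\sigma$ and killed by $\delta$ are central in $Q[x;\sigma,\delta]$. We call $I$ \emph{rational} if they all lie in $k$. They embed in the centre of $\Frac(T/P)$, so $I$ is rational whenever $P$ is. We call $I$ \emph{isolated} if some element of $R\setminus I$ lies in every admissible ideal properly containing $I$.

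Expanding $\delta(rs)=\delta(sr)$ gives
\begin{equation}\label{eq:comm}
(\sigma(r)-r)\delta(s)=(\sigma(s)-s)\delta(r).
\end{equation}

For the rest of this section, $I$ is of derivation type and $\pp=\sqrt I$. Then $Q$ is local. Let $\mm$ be its maximal ideal, $\kappa$ its residue field, and $\ell$ its length. We have $\delta(R)\not\subseteq\pp$: otherwise $\pp T$ would be an ideal that is nilpotent modulo $IT$, so $\pp=I$ and $T/IT$ would be commutative. Choose $y$ with $\delta(y)\notin\pp$. Put $w=(\sigma(y)-y)/\delta(y)\in\pp R_\pp$ and $q=1+\delta(w)$. On $R_\pp$, equation \eqref{eq:comm} gives the first of the following identities, and the others follow from it:
\begin{equation}\label{eq:w}
\sigma=1+w\delta,\qquad\sigma(w)=qw,\qquad\delta\sigma=q\sigma\delta .
\end{equation}
Let $\zeta$ be the residue of $q$ in $\kappa$.

\begin{lemma}\label{lem:local}
The only $\delta$-stable ideals of $Q$ are $0$ and $Q$, and $\zeta^\ell=1$. If $k$ has characteristic zero, then in addition:
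\begin{enumerate}
\item[(a)] $\zeta$ has order exactly $\ell$ and is an eigenvalue of $\sigma$ on $Q$, and $\sigma^\ell=1$ on $Q$;
\item[(b)] the map $Q^\sigma\to\kappa$ is an isomorphism;
\item[(c)] $D(c)=\delta^\ell(c)\bmod\mm$ defines a derivation $Q^\sigma\to\kappa$, and $D(c)=0$ only if $\delta(c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:w}, a proper $\delta$-stable ideal is also $\sigma$-stable. It generates a nilpotent ideal of the prime ring $Q[x;\sigma,\delta]$, so it is zero.

Put $\eps_j(r)=\delta^j(r)\bmod\mm$ and $F_j=\bigcap_{i<j}\ker\eps_i$. The Leibniz rule shows that $F_j$ is an ideal and that $\eps_j(rs)=\eps_0(r)\eps_j(s)$ for $s\in F_j$. So $F_j/F_{j+1}$ has length at most one. The map $\delta$ embeds $F_{j+1}/F_{j+2}$ in $F_j/F_{j+1}$. Also $\bigcap_jF_j$ is a proper $\delta$-stable ideal, and hence is zero. It follows that $F_\ell=0$ and that $\eps_j$ is nonzero on $F_j$ for $j<\ell$.

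From $\delta\sigma=q\sigma\delta$ and induction, $\sigma$ preserves $F_j$ and $\eps_j(\sigma(r))=\zeta^j\eps_j(r)$ for $r\in F_j$. Now use the Leibniz rule and the Pascal identity $\binom{n}{i}_\zeta=\zeta^i\binom{n-1}{i}_\zeta+\binom{n-1}{i-1}_\zeta$ for Gaussian binomial coefficients. Induction on $i+j$ gives $F_iF_j\subseteq F_{i+j}$ and
\[
\eps_{i+j}(rs)=\binom{i+j}{i}_{\!\zeta}\eps_i(r)\eps_j(s)\qquad(r\in F_i,\ s\in F_j).
\]
Therefore $\binom{\ell}{i}_\zeta=0$ for $0<i<\ell$.

If $\ell=1$, then $w=0$ in $Q$ and $\zeta=1$. If $\ell>1$, the case $i=1$ says $1+\zeta+\dots+\zeta^{\ell-1}=0$. So $\zeta^\ell=1$ in either case, and in particular $\zeta\in k$.

Now assume characteristic zero, and let $n$ be the order of $\zeta$. By the $q$-Lucas theorem, $\binom{\ell}{n}_\zeta=\ell/n\ne0$, so $n=\ell$. The operator $\sigma$ acts on $F_j/F_{j+1}$ by $\zeta^j$, and these scalars are distinct for $0\le j<\ell$. This gives (a) and (b).

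For $c\in Q^\sigma$ we have $\sigma(\delta(c))=q^{-1}\delta(c)$, which forces $\delta(c)\in F_{\ell-1}$. Since $\eps_{\ell-1}$ is $\kappa$-linear and injective on $F_{\ell-1}$, and $D=\eps_{\ell-1}\circ\delta$, we obtain (c).
\end{proof}

\begin{lemma}\label{lem:simple}
Suppose $I$ is rational. If $f_1,\dots,f_r\in Q$ are linearly independent over $k$, then the matrix $(\eps_j(f_i))_{j\ge0,\,i\le r}$ has rank $r$. If $\dim R/I>0$, then $Q[x;\sigma,\delta]$ is simple.
\end{lemma}

\begin{proof}
Put $S=Q[x;\sigma,\delta]$, and let it act on $Q$ with $x$ acting as $\delta$. This module is simple by Lemma \ref{lem:local}. Its endomorphisms are the multiplications by elements of $\ker\delta$. These are fixed by $\sigma$, by \eqref{eq:w}, and so lie in $k$. By Jacobson's density theorem the matrix $(\delta^j(f_i))$ has a left inverse over $Q$, which proves the first claim.

Suppose $\dim R/I>0$. Then the maps $\eps_j$ are linearly independent over $\kappa$. Indeed, composing a relation with powers of $\delta$ would put them all in a finite-dimensional span, and so bound $\dim_kQ$. We may therefore identify the $(\kappa,S)$-bimodule $S/\mm S$ with $\bigoplus_j\kappa\eps_j$, sending $t$ to the map $s\mapsto t\cdot s\bmod\mm$.

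Let $J$ be a nonzero ideal of $S$. If $J\subseteq\mm S$, then $J^n\subseteq\mm^nS$ for all $n$, which is impossible in a prime ring. So the image of $J$ in $S/\mm S$ contains a nonzero element $\mu$ of least degree. For $r\in Q$, the element $\mu r-\eps_0(r)\mu$ has smaller degree, and so vanishes. Evaluating at $1$ gives $\mu=\mu(1)\eps_0$. Hence $S=J+\mm S$, and $J=S$ because $\mm$ is nilpotent.
\end{proof}

The following consequence of Jouanolou's theorem \cite{Jou} is \cite[Lemma 3.2]{BBP}.

\begin{fact}\label{fact:jou}
Let $C$ be an affine domain of dimension at most two in characteristic zero. Let $D$ be a $k$-derivation of $C$ whose field of constants in $\Frac(C)$ is $k$. Then the nonzero $D$-stable primes of $C$ have nonzero intersection.
\end{fact}

\begin{proposition}\label{prop:der}
Let $I$ be rational and of derivation type.
\begin{enumerate}
\item[(a)] If $k$ has positive characteristic, then $\dim R/I=0$.
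\item[(b)] If $k$ has characteristic zero and $\dim R/I\le2$, then $I$ is isolated.
\item[(c)] If $\sigma$ preserves a frame and some $\sigma(r)-r$ is regular in $R$, then $\dim R/I\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In characteristic $p$, for $r\in Q$ and large $e$ we have
\[
\delta(r^{p^e})=\delta(r)(\sigma(r)-r)^{p^e-1}=0 .
\]
So $r^{p^e}\in k$.

(b) Replace $R$ by $R/I\subseteq Q$, and put $C=R^\sigma$. Averaging over $\sigma$ and using Lemma \ref{lem:local}, we identify $C$ with $R/\pp$. Then $D$ is a derivation of $C$ whose constants in $\kappa$ are $k$. Fact \ref{fact:jou} gives a nonzero $g\in C$ lying in all nonzero $D$-stable primes.

Let $I'\ne0$ be admissible. Then $I'Q=Q$, so $I'\not\subseteq\pp$. By averaging, the image of $I'$ in $R/\pp$ corresponds to $I'\cap C$, and this ideal is nonzero and $D$-stable. In characteristic zero its minimal primes are $D$-stable too, so $g\in\sqrt{I'}$.

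The ideal $I'$ is of derivation type, since $\sigma$ is trivial modulo $\pp$. Its length $\ell'$ is the order of an eigenvalue of $\sigma$, by Lemma \ref{lem:local}(a), and so divides $\ell$. Hence $I'$ contains the nonzero element $g^\ell$.

(c) Put $\nn=\pp R_\pp$. By \eqref{eq:w}, the operator $(\sigma-\zeta)(\sigma-1)$ kills $\nn/\nn^2$. So $\sigma^\ell$ is unipotent on each $R_\pp/\nn^j$. Let $V$ be the image in $R_\pp$ of a $\sigma$-stable frame. By Krull's intersection theorem, $V$ embeds in some $R_\pp/\nn^j$. Hence $(\sigma^\ell-1)^eV=0$ for some $e$, and then $(\sigma^\ell-1)^{em}V^m=0$ for all $m\ge1$.

The element $w$ is regular in $R_\pp$, since it divides a regular element. Over $R_\pp[1/w]$ we have $\delta=w^{-1}(\sigma-1)$. So on $V^m$ every $\delta^j$ is an $R_\pp[1/w]$-linear combination of the maps $\sigma^i$ with $0\le i<\ell em$. Consequently, for $f_i\in V^m$, all minors of $(\delta^j(f_i))$ of size greater than $\ell em$ vanish in $R_\pp$. By Lemma \ref{lem:simple}, the image of $V^m$ in $Q$ has dimension at most $\ell em$. Thus $R/I$ has at most linear growth.
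\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:any}}\label{sec:proof}

We first treat ideals of automorphism type. Sparseness controls the radicals of the admissible ideals above such an ideal. The translation factor is needed to control their nilpotent structure.

\begin{proposition}\label{prop:aut}
Let $I$ be rational and of automorphism type, with $\dim R/I>0$. Then every nonzero prime of $Q[x;\sigma,\delta]$ has commutative factor ring.

Let $\qq$ be a minimal prime over $I$, of period $u$. If $\sigma^u$, acting on $R/\qq$, satisfies one of the conditions {\rm(a)--(c)} of Proposition \ref{prop:geom}, then $I$ is isolated.
\end{proposition}

\begin{proof}
Replace $R$ by $R/I$. Then $Q$ is a product of $u$ fields permuted cyclically by $\sigma$. The ideal $J$ generated by $(\sigma-1)R$ is nonzero and $\sigma$-stable, so $JQ=Q$. By \eqref{eq:comm}, $\delta=a(\sigma-1)$ for some $a\in Q$. Thus $Q[x;\sigma,\delta]=Q[\theta;\sigma]$ with $\theta=x+a$, and $Q^\sigma=k$.

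Hence $\sigma^u$ has fixed field $k$ on each factor of $Q$, and in particular $\sigma$ has infinite order. So $Q[\theta^{\pm1};\sigma]$ is simple \cite[Theorem 1.8.5]{MR}. Every nonzero prime of $Q[\theta;\sigma]$ therefore contains $\theta$, which proves the first claim.

For the second, Proposition \ref{prop:geom} applies to each minimal prime of $R$. By sparseness and prime avoidance, some regular $g\in R$ lies in every nonminimal periodic prime. Let $I'\neq0$ be admissible. It lies in no minimal prime of $R$, so $g\in\sqrt{I'}$. If $I'$ is of automorphism type, then $g\in I'$. If it is of derivation type, with length $\ell$, then $g^\ell\in I'$. It remains to bound $\ell$.

Consider the discrete valuations $v$ given by the height one primes containing $J$ in the normalizations of the components of $R$. There are finitely many, and $\sigma$ permutes them. Each residue field $\kappa(v)$ is a finite extension of a field on which $\sigma$ is trivial. Choose $M\ge1$ such that $\tau=\sigma^M$ fixes each component and each $v$, is trivial on each $\kappa(v)$, and acts by a translation of infinite order on a translation factor $k(G)$ of each component. The homomorphism sending $h$ to the residue of $\tau(h)/h$ is trivial on units at $v$. So it has the form $h\mapsto c_v^{v(h)}$ with $c_v\in\kappa(v)^\times$.

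We claim that $c_v\in k$. The group $G$ is not an abelian variety, since $v$ would then give a $\kappa(v)$-point of $G$ fixed by a nontrivial translation. If $G=\mathbb G_m$, there is $h\neq0$ with $\tau(h)=\mu h$, where $\mu\in k^\times$ is not a root of unity. Then $v(h)\ne0$ and $c_v^{v(h)}=\mu$. If $G=\mathbb G_a$, the characteristic is zero and there is $h$ with $\tau(h)=h+1$. Then $v(h)<0$ and $c_v^{v(h)}=1$. This proves the claim. It also shows that in positive characteristic $c_v$ is not a root of unity.

Now let $I'$ be of derivation type, with $\pp$, $w$, $q$, $\zeta$ as in \S\ref{sec:derivation}. Then $JR_\pp=wR_\pp$. By the principal ideal theorem, one of the valuations $v$ has its centre contained in $\pp$, and $v(w)=v(J)>0$. From \eqref{eq:w},
\[
\tau(w)/w=q\,\sigma(q)\cdots\sigma^{M-1}(q)\equiv q^M\pmod{JR_\pp}.
\]
So $q^M-c_v^{v(J)}$ lies in the centre of $v$ on $R_\pp$, and therefore $\zeta^M=c_v^{v(J)}$.

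By Lemma \ref{lem:local}, $\zeta$ is a root of unity, so no such $I'$ exists in positive characteristic. In characteristic zero there are only finitely many possibilities for $\zeta$, and hence for its order $\ell$.
\end{proof}

The next lemma is a version of the Irving-Small reduction \cite{IS} that holds in every characteristic. Here $k$ is an arbitrary field.

\begin{lemma}\label{lem:descent}
If every rational prime of $T'=T\otimes_k\bar k$ is locally closed, then the same holds for $T$.
\end{lemma}

\begin{proof}
Passing to a factor ring, we may assume that $T$ is prime and that the centre $Z$ of $E=\Frac(T)$ is algebraic over $k$. We must show that $(0)$ is locally closed.

The ring $E'=E\otimes_k\bar k$ is a localization of the noetherian ring $T'$, and its ideals correspond to those of $Z\otimes_k\bar k$. So $E'$ has finitely many primes, and each factor ring by one of them is simple with centre $\bar k$. Their contractions $P_1,\dots,P_r$ to $T'$ are rational and pairwise incomparable, meet $T$ in zero, and have nilpotent intersection.

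Let $J_i\supsetneq P_i$ be the intersection of the primes properly containing $P_i$, and put $J=\bigcap_i J_i$. Then $J$ lies in no $P_i$, so $JE'=E'$ and $J$ contains a nonzero element $g$ of $T$. Every nonzero prime of $T$ is the contraction of a prime of $T'$. That prime properly contains some $P_i$, and so contains $g$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:any}]
By Fact \ref{fact:null} and Lemma \ref{lem:descent}, it suffices to extend scalars to $\bar k$ and show that each rational prime $P$ is locally closed. Growth and dimension are unchanged by this extension. If $R$ was a domain of characteristic zero with $\sigma\ne\id$, then it is now reduced and equidimensional, and some $\sigma(r)-r$ is regular.

If $T/P$ satisfies a polynomial identity, then Posner's theorem shows that it is finite-dimensional, and $P$ is maximal. So assume that it does not. Then $I=P\cap R$ is admissible and rational. Also $\dim R/I>0$, since otherwise $T/IT$ would be a finite module over $k[x]$.

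By Lemma \ref{lem:simple} and Proposition \ref{prop:aut}, any prime that properly contains $IT$ and contracts to $I$ has commutative factor ring. In particular $P=IT$. Suppose that $I$ is isolated, as witnessed by $g$. Then every prime properly containing $P$ contains either $g$ or all commutators, and so $P$ is locally closed.

It remains to prove that $I$ is isolated. We use the inequality $\GK T\ge\dim R+1$ throughout.

\medskip
\noindent\textbf{Case I.} $I$ is of automorphism type.

Let $\qq$ be minimal over $I$, of period $u$, and put $d=\dim R/\qq$. If $\sigma$ preserves a frame, so does $\sigma^u$ on $R/\qq$. In all other cases $T$ has subexponential growth, so $\lambda(\sigma^u)=1$ on $R/\qq$ by Lemma \ref{lem:growth}(a). Then condition (b) or (c) of Proposition \ref{prop:geom} holds unless $d=4$ and $\GK T<6$, or the characteristic is positive, $d=3$ and $\GK T<5$. In these two situations Lemma \ref{lem:growth}(b) gives condition (a). So $I$ is isolated by Proposition \ref{prop:aut}.

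\medskip
\noindent\textbf{Case II.} $I$ is of derivation type.

The characteristic is zero by Proposition \ref{prop:der}(a), and $\delta\ne0$ since $\delta(R)\not\subseteq\sqrt I$. By Proposition \ref{prop:der}(b), it suffices to show that $\dim R/I\le2$. In Theorem \ref{thm:any} this holds because $\dim R\le2$. In Theorem \ref{thm:main} the ideal $\sqrt I$ contains a regular element $\sigma(r)-r$, so it holds when $\dim R\le3$.

Otherwise, either $\sigma$ preserves a frame, or $\dim R=4$ and $\GK T<6$. In the latter case, Lemma \ref{lem:growth}(b) shows that a power of $\sigma$ acts locally finitely on $R/\qq$ for every minimal prime $\qq$. As $R$ is reduced, $\sigma$ again preserves a frame. Proposition \ref{prop:der}(c) now gives $\dim R/I\le1$.
\end{proof}

\begin{remark}\label{rem:limit}
In any dimension, Theorem \ref{thm:structure} and Lemma \ref{lem:lift} reduce the sparseness of $\sigma$, when $\Frac(R)^\sigma=k$, to its sparseness on a field $K$ of smaller transcendence degree. We cannot iterate this, because we do not know that $K$ has a $\sigma$-stable affine model. When $\dim R=3$, Fact \ref{fact:surface} makes up for this. When $\dim R=4$ and $\delta=0$, it would suffice to prove that a birational map of a threefold with dynamical degree one and no nonconstant invariant function is sparse. That is essentially the three-dimensional case of a conjecture of Bell and Ghioca \cite{BGh}.
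\end{remark}

\begin{thebibliography}{BLLM17}

\bibitem[BBP22]{BBP} J. P. Bell, L. Burkhardt, and N. Priebe, Ore extensions of commutative rings and the Dixmier-Moeglin equivalence. arXiv:2210.12024.

\bibitem[BGh22]{BGh} J. Bell and D. Ghioca, A conjecture strengthening the Zariski dense orbit problem for birational maps of dynamical degree one. arXiv:2202.06364.

\bibitem[BLLM17]{BLLM} J. Bell, S. Launois, O. Le\'on S\'anchez, and R. Moosa, Poisson algebras via model theory and differential-algebraic geometry. \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 2019--2049.

\bibitem[BSM18]{BSM} J. Bell, O. Le\'on S\'anchez, and R. Moosa, $D$-groups and the Dixmier-Moeglin equivalence. \emph{Algebra Number Theory} \textbf{12} (2018), 343--378.

\bibitem[BRS10]{BRS} J. Bell, D. Rogalski, and S. J. Sierra, The Dixmier-Moeglin equivalence for twisted homogeneous coordinate rings. \emph{Israel J. Math.} \textbf{180} (2010), 461--507.

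\bibitem[BWW17]{BWW} J. Bell, K. Wu, and S. Wu, The Dixmier-Moeglin equivalence for extensions of scalars and Ore extensions. \emph{Contemp. Math.} \textbf{688} (2017), 1--14.

\bibitem[BC16]{BC} J. Blanc and S. Cantat, Dynamical degrees of birational transformations of projective surfaces. \emph{J. Amer. Math. Soc.} \textbf{29} (2016), 415--471.

\bibitem[BG02]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on algebraic quantum groups.} Birkh\"auser, Basel, 2002.

\bibitem[DF01]{DF} J. Diller and C. Favre, Dynamics of bimeromorphic maps of surfaces. \emph{Amer. J. Math.} \textbf{123} (2001), 1135--1169.

\bibitem[DN11]{DN} T.-C. Dinh and V.-A. Nguy\^en, Comparison of dynamical degrees for semi-conjugate meromorphic maps. \emph{Comment. Math. Helv.} \textbf{86} (2011), 817--840.

\bibitem[Dix77]{Dix} J. Dixmier, Id\'eaux primitifs dans les alg\`ebres enveloppantes. \emph{J. Algebra} \textbf{48} (1977), 96--112.

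\bibitem[EKL95]{EKL} L. Ein, O. K\"uchle, and R. Lazarsfeld, Local positivity of ample line bundles. \emph{J. Differential Geom.} \textbf{42} (1995), 193--219.

\bibitem[Goo92]{Goo} K. R. Goodearl, Prime ideals in skew polynomial rings and quantized Weyl algebras. \emph{J. Algebra} \textbf{150} (1992), 324--377.

\bibitem[Hu26]{Hu} F. Hu, Degree growth of rational and meromorphic self-maps. arXiv:2610.18094.

\bibitem[HK03]{HK} J.-M. Hwang and J. Keum, Seshadri-exceptional foliations. \emph{Math. Ann.} \textbf{325} (2003), 287--297.

\bibitem[Irv79]{Irv} R. S. Irving, Generic flatness and the Nullstellensatz for Ore extensions. \emph{Comm. Algebra} \textbf{7} (1979), 259--277.

\bibitem[IS80]{IS} R. S. Irving and L. W. Small, On the characterization of primitive ideals in enveloping algebras. \emph{Math. Z.} \textbf{173} (1980), 217--221.

\bibitem[Jou78]{Jou} J. P. Jouanolou, Hypersurfaces solutions d'une \'equation de Pfaff analytique. \emph{Math. Ann.} \textbf{232} (1978), 239--245.

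\bibitem[KM24]{KM} M. Kamensky and R. Moosa, Binding groups for algebraic dynamics. arXiv:2405.06092.

\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II.} Springer, Berlin, 2004.

\bibitem[Lor77]{Lor} M. Lorenz, Primitive ideals of group algebras of supersoluble groups. \emph{Math. Ann.} \textbf{225} (1977), 115--122.

\bibitem[MX24]{MX} Y. Matsuzawa and J. Xie, Arithmetic degree and its application to Zariski dense orbit conjecture. arXiv:2409.06160.

\bibitem[MR01]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings.} Revised edition, Amer. Math. Soc., Providence, RI, 2001.

\bibitem[Moe80]{Moe} C. Moeglin, Id\'eaux bilat\`eres des alg\`ebres enveloppantes. \emph{Bull. Soc. Math. France} \textbf{108} (1980), 143--186.

\bibitem[Ure18]{Ure} C. Urech, Remarks on the degree growth of birational transformations. \emph{Math. Res. Lett.} \textbf{25} (2018), 291--308.

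\bibitem[Zha97]{Zha} J. J. Zhang, A note on GK dimension of skew polynomial extensions. \emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 363--373.

\end{thebibliography}
\end{document}
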